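\documentclass[11pt,leqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textit{(\roman*)}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\SS}{\mathbb S}
\newcommand{\Rsup}{\R_\infty}
\newcommand{\an}{\mathrm{an}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tame}{\mathcal A}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of the correspondence theorem]{A short proof of the correspondence theorem in complex and tropical toric geometry}
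\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burgos Gil, Gubler, Jell and K\"unnemann proved that invariant closed positive currents on a smooth complex toric variety correspond bijectively to closed positive Lagerberg currents on its tropicalization. We give a short self-contained proof, which also yields a formula for the inverse map. It rests on an integration by parts and on a sequence of almost holomorphic maps that collapse a neighborhood of the toric boundary. Coefficient measures, the decomposition along strata and the Skoda--El Mir theorem are not needed.
\end{abstract}

\keywords{Toric varieties, tropicalization, positive currents, Lagerberg forms}
\subjclass[2020]{Primary 32U40; Secondary 14M25, 14T90}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X_\Sigma$ be the smooth complex toric variety of dimension $n$ attached to a fan $\Sigma$ in $N_\R$, and let $\SS$ be the maximal compact subgroup of its dense torus. Dividing the complex manifold $X_\Sigma^\an$ by $\SS$ gives a partial compactification $N_\Sigma$ of $N_\R$. The quotient map $\trop\colon X_\Sigma^\an\to N_\Sigma$ is proper, and in toric coordinates it is a restriction of
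\[
\C^n\longrightarrow \Rsup^n\coloneqq(\R\cup\{\infty\})^n,\qquad
z\longmapsto(-\log|z_1|,\dots,-\log|z_n|).
\]

Lagerberg \cite{Lag} introduced real bigraded forms on $N_\R$ with differentials $d'$ and $d''$. Jell, Shaw and Smacka \cite{JSS} extended them to $N_\Sigma$ by requiring that, near a boundary stratum, a form is a pull-back from that stratum. Let $U\subset N_\Sigma$ be open and let $V\coloneqq\trop^{-1}(U)$. In \cite{BGJK}, Burgos Gil, Gubler, Jell and K\"unnemann define a map $\trop^*$ from Lagerberg forms on $U$ to complex forms on $V$. Its image is fixed by $\SS$ and by an antilinear involution $F$. The dual map $\trop_*$ takes the complex currents in $D^{p,p}(V)$ to the complexification of the space $D^{p,p}(U)$ of Lagerberg currents. Their main result is the following Correspondence Theorem \cite[Theorem B and Theorem 7.1.5]{BGJK}.

\begin{theointro}\label{thm:A}
For every open subset $U$ of $N_\Sigma$ and every $0\le p\le n$, the linear map $\trop_*$ restricts to a bijection from the first of the following cones onto the second:
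\begin{enumerate}
\item the cone $D^{p,p}(V)^{\SS,F}_{\cl,+}$ of positive currents on $V$ which are killed by $\partial$ and $\bar\partial$ and fixed by $\SS$ and $F$;
\item the cone $D^{p,p}(U)_{\cl,+}$ of positive Lagerberg currents on $U$ which are killed by $d'$ and $d''$.
\end{enumerate}
\end{theointro}

This theorem underlies the tropical Bedford--Taylor theory of \cite{BGJK2}, and it links complex tropical currents to Lagerberg currents (see for instance \cite[\S 1]{BDG}). The difficulty lies at the boundary, where there are far fewer Lagerberg forms than invariant complex forms.

The only earlier proof that we know is the one in \cite[\S\S 5--7]{BGJK}. There, the coefficients of a positive current are represented by Radon measures, and the current is decomposed along the strata. The pieces are lifted one at a time under a growth condition called $\C$-finite local mass, and this condition is verified for closed currents by comparing translates of test forms. Injectivity is then deduced from the Skoda--El Mir theorem by an induction over the strata and a second induction over the indices of the coefficients.

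The purpose of this paper is to replace all these steps by one construction. We explain it for $V\subset\C^n$. Call an $\SS$-invariant form on $V$ \emph{tame} if, for every $j$, it involves none of $z_j,\bar z_j,dz_j,d\bar z_j$ near the hyperplane $\{z_j=0\}$. Tame forms are just Lagerberg forms with complex coefficients, so a Lagerberg current is a functional on tame test forms. Fix a smooth function $\lambda\colon\R\to[0,1]$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For integers $k\ge1$, we put
\begin{equation}\label{eq:Phi}
\lambda_k(w)\coloneqq\lambda\Bigl(\frac{-\log|w|}{k}\Bigr),\qquad
\Phi_k(z)\coloneqq\bigl(\lambda_k(z_1)z_1,\dots,\lambda_k(z_n)z_n\bigr)
\end{equation}
for $w\in\C$ and $z\in\C^n$, with $\lambda_k(0)\coloneqq0$. Theorem \ref{thm:A} is a formal consequence of the next result.

\begin{theointro}\label{thm:B}
Let $V\subset\C^n$ be open and $\SS$-invariant, and let $T$ be a closed positive linear functional on the tame test forms of type $(n-p,n-p)$ on $V$. Then $T$ has a unique extension to an $\SS$-invariant closed positive current $S\in D^{p,p}(V)$. On $\SS$-invariant test forms $\alpha$, it is given by
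\[
S(\alpha)=\lim_{k\to\infty}T(\Phi_k^*\alpha).
\]
\end{theointro}

Here is the idea of the proof. Integration by parts shows that $T$ is bounded for the sup-norm of $\C^n$. The map $\Phi_k$ collapses a neighborhood of each coordinate hyperplane, so that $\Phi_k^*\alpha$ is tame. Since $\Phi_k$ is uniformly close to the identity, $\alpha-\Phi_k^*\alpha$ is exact up to a small error. This gives both the uniqueness of $S$ and the existence of the limit. The limit is closed because pull-back commutes with $d$. It is positive and of the right type because the logarithmic cut-off makes $\Phi_k$ holomorphic up to a uniform error $O(1/k)$.

The tools are classical. The integration by parts is that of Chern, Levine and Nirenberg \cite{CLN}, \cite[\S III.3]{Dem}; for a version with Lagerberg currents on $\R^n$, see \cite{EZ}. Logarithmic cut-offs are familiar from the proof of the Skoda--El Mir theorem \cite[\S III.2]{Dem}. The homotopy estimate is a standard device in the theory of normal currents \cite[4.1.9]{Fed}. The translation between Lagerberg forms and complex forms is due to \cite{BGJK}, and we reprove the part that we use. Our contribution is to combine these tools by means of the maps $\Phi_k$. The results of \cite{BGJK} about positive currents that are not closed are neither used nor recovered.

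The paper is organized as follows. Section \ref{sec:forms} recalls the definitions and expresses them in terms of tame forms. Section \ref{sec:estimates} contains the two estimates. Theorems \ref{thm:B} and \ref{thm:A} are proved in Section \ref{sec:correspondence}.

\section*{Notation and conventions}

Throughout, $q\coloneqq n-p$. A \emph{test form} is a smooth form with compact support. Test forms on open subsets of $\C^n$ are extended by zero to $\C^n$. For a form $\alpha=\sum_{I,J}\alpha_{IJ}\,dz_I\wedge d\bar z_J$, we put
\[
\|\alpha\|\coloneqq\sup_z\sum_{I,J}|\alpha_{IJ}(z)|.
\]
The \emph{matrix} of a $(q,q)$-form $\alpha$ is $(i^{-q^2}\alpha_{IJ})$. It is Hermitian if and only if $\alpha$ is real. As in \cite{BGJK}, we call $\alpha$ \emph{positive} if its matrix is Hermitian positive semidefinite at every point. Equivalently, $\alpha$ is pointwise a sum of forms $i^{q^2}\eta\wedge\bar\eta$ with $\eta$ of type $(q,0)$. Hence products of positive forms are positive. We write $\alpha\le\beta$ if $\beta-\alpha$ is positive.

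A linear functional on a space of complex $(q,q)$-forms is \emph{positive} if it maps positive forms to $\R_{\ge0}$. We always extend it by zero to the other bidegrees. It then kills the images of $\partial$ and $\bar\partial$ if and only if it kills the image of $d$, in which case it is called \emph{closed}.

The word \emph{invariant} refers to $\SS$. The average $\alpha^\av$ of $\alpha$ over $\SS$ satisfies $\|\alpha^\av\|\le\|\alpha\|$. Averaging commutes with $d$ and preserves bidegrees and positivity. A current $S$ is invariant if and only if $S(\alpha)=S(\alpha^\av)$ for all test forms $\alpha$.

\section{Lagerberg forms and tame complex forms}\label{sec:forms}

The affine toric charts of $X_\Sigma^\an$ are invariant open subsets of $\C^n$, and their tropicalizations are open subsets of $\Rsup^n$. Until \S\ref{subsec:global}, we therefore fix an open subset $U$ of $\Rsup^n$ and put $V\coloneqq\trop^{-1}(U)\subset\C^n$. Every invariant open subset of $\C^n$ is of this form.

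\subsection{Lagerberg forms and Lagerberg currents}

We recall the definitions of \cite[\S\S 3--5]{BGJK} in coordinates.

\begin{defi}\label{def:lagerberg}
A \emph{Lagerberg form} on $U$ is an expression
\[
\omega=\sum_{I,J}\omega_{IJ}\,d'u_I\wedge d''u_J,\qquad \omega_{IJ}\in C^\infty(U\cap\R^n,\R),
\]
subject to the following condition. For every $j$, there is a neighborhood $W_j$ of $U\cap\{u_j=\infty\}$ such that, on $W_j\cap\R^n$, we have $\partial\omega_{IJ}/\partial u_j=0$ for all $I,J$, and $\omega_{IJ}=0$ whenever $j\in I\cup J$.
\end{defi}

The condition says that, near a point of a boundary stratum, $\omega$ is the pull-back of a unique form on that stratum. So this is the usual definition by compatible families of forms. Lagerberg forms make up a bigraded algebra $A(U)$ in which the symbols $d'u_j,d''u_j$ anticommute. Its differentials are $d'=\sum_j d'u_j\wedge\partial/\partial u_j$ and $d''=\sum_j d''u_j\wedge\partial/\partial u_j$.

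The \emph{matrix} of $\omega\in A^{q,q}(U)$ is $\bigl((-1)^{q(q-1)/2}\omega_{IJ}\bigr)$, and $\omega^t$ denotes the form with the transposed matrix. The form $\omega$ is \emph{positive} if its matrix is symmetric positive semidefinite on $U\cap\R^n$. The same then holds on the boundary strata, where the matrices are principal submatrices of this one.

Let $A_c(U)$ be the space of forms with compact support in $U$. Fixing a compact set containing the support, and fixing the $W_j$, we get a subspace with the topology of uniform convergence of all derivatives of the $\omega_{IJ}$. The space $A_c(U)$ is the locally convex inductive limit of these subspaces.

\begin{defi}
A \emph{Lagerberg current} $T\in D^{p,p}(U)$ is a continuous linear map $T\colon A_c^{q,q}(U)\to\R$. It is \emph{closed} if it vanishes on the images of $d'$ and $d''$, and \emph{symmetric} if $T(\omega^t)=T(\omega)$ for all $\omega$. It is \emph{positive} if it is symmetric and non-negative on positive forms.
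\end{defi}

The algebra homomorphism $\trop^*$ is given on $V\cap(\C^\times)^n$ by
\begin{equation}\label{eq:trop}
\trop^*f=f\circ\trop,\quad
\trop^*d'u_j=-\frac{dz_j}{2\sqrt\pi\,z_j},\quad
\trop^*d''u_j=-\frac{i\,d\bar z_j}{2\sqrt\pi\,\bar z_j}.
\end{equation}
By the chain rule, it turns $d'$ into $\pi^{-1/2}\partial$ and $d''$ into $\pi^{-1/2}i\bar\partial$. For a current $S$ on $V$, one puts $(\trop_*S)(\omega)\coloneqq S(\trop^*\omega)$.

The involution $F$ of the algebra of invariant forms on $V$ is given by
\begin{equation}\label{eq:F}
(F\alpha)_{IJ}(z)=(-1)^{|J|}\,\overline{\alpha_{IJ}(\bar z)}.
\end{equation}
It conjugates invariant functions and fixes $dz_j/z_j$ and $i\,d\bar z_j/\bar z_j$. An invariant current $S$ is \emph{$F$-invariant} if $S(F\alpha)=\overline{S(\alpha)}$ for all invariant test forms $\alpha$.

\begin{rem}\label{rem:partition}
Smooth partitions of unity exist. Indeed, take products of functions of a single variable $u_j$ which are constant near $\infty$. This gives Lagerberg functions $0\le f\le1$ with arbitrarily small compact support and equal to $1$ near a given point. If the sets $\{f_1=1\},\dots,\{f_r=1\}$ cover a compact set, then the functions $f_a\prod_{b<a}(1-f_b)$ sum to $1$ on it.
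\end{rem}

\subsection{Tame forms}

\begin{defi}
An invariant smooth form $\alpha$ on $V$ is \emph{tame} if, for every $j$, there is an invariant neighborhood of $V\cap\{z_j=0\}$ on which $\alpha$ is locally a pull-back under the projection that forgets $z_j$. We write $\tame(V)$ for the space of tame forms and $\tame_c(V)$ for the subspace of tame test forms.
\end{defi}

Tame forms make up a bigraded algebra which is stable under $\partial$, $\bar\partial$ and complex conjugation. For $\alpha\in\tame_c(V)$, compactness gives $\delta>0$ such that, for every $j$,
\begin{equation}\label{eq:delta}
\text{on }\{|z_j|<\delta\},\ \alpha_{IJ}\text{ is independent of }z_j,\text{ and is zero if }j\in I\cup J.
\end{equation}
By Remark \ref{rem:partition}, every compact set $K\subset V$ has a \emph{cut-off function}, by which we mean a function $0\le\chi\le1$ in $\tame_c^{0,0}(V)$ that equals $1$ on $K$.

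The function $\lambda_k$ from \eqref{eq:Phi} is smooth and radial. It vanishes for $|w|\le e^{-2k}$ and equals $1$ for $|w|\ge e^{-k}$. We put
\[
\lambda_{k,I}(z)\coloneqq\prod_{j\in I}\lambda_k(z_j),\qquad
\theta_k\coloneqq\sum_{j=1}^n\lambda_k(z_j)\,i\,dz_j\wedge d\bar z_j.
\]
The form $\theta_k$ is tame, closed and positive.

\begin{lem}\label{lem:domination}
Let $\alpha\in\tame_c^{q,q}(V)$ be real and let $\chi$ be a cut-off function for $\supp(\alpha)$. Then $\pm\alpha\le\|\alpha\|\,\chi\,\theta_k^q$ for all large $k$. In particular, every positive functional $T$ on $\tame_c^{q,q}(V)$ satisfies $T(\alpha)\in\R$ and
\begin{equation}\label{eq:domination}
|T(\alpha)|\le\|\alpha\|\,T(\chi\,\theta_k^q)\qquad\text{for all large }k.
\end{equation}
\end{lem}

\begin{proof}
The matrix of $\theta_k^q$ is diagonal with entries $q!\,\lambda_{k,I}$. The matrix of $\alpha$ is Hermitian of operator norm at most $\|\alpha\|$. If $e^{-k}<\delta$, then by \eqref{eq:delta} its $I$-th row and column vanish wherever $\lambda_{k,I}\ne1$. The claim follows.
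\end{proof}

\begin{rem}\label{rem:orderzero}
If $\theta_k$ is replaced by $\sum_j i\,dz_j\wedge d\bar z_j$, the same inequality holds for all real test forms of type $(q,q)$. This is the familiar fact that a positive current $S$ on $V$ has \emph{order zero}: for every compact $K\subset V$, there is a constant $C_K$ with $|S(\alpha)|\le C_K\|\alpha\|$ whenever $\supp(\alpha)\subset K$.
\end{rem}

\begin{prop}\label{prop:dictionary}
The following properties hold.
\begin{enumerate}
\item\label{dict1} The map $\trop^*$ induces an isomorphism $A_c(U)\otimes_\R\C\to\tame_c(V)$ which turns conjugation on $\C$ into $F$. It is continuous as a map from $A_c(U)$ to the space of test forms on $V$.
\item\label{dict2} Let $T\colon A_c^{q,q}(U)\to\R$ be linear, and let $\widetilde T$ be the $\C$-linear functional on $\tame_c^{q,q}(V)$ with $\widetilde T\circ\trop^*=T$. Then $T$ is closed (resp.~positive) if and only if $\widetilde T$ is closed (resp.~positive).
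\end{enumerate}
\end{prop}

\begin{proof}
The forms $dz_j/z_j$ and $i\,d\bar z_j/\bar z_j$ are an invariant frame on $(\C^\times)^n$. Hence the invariant forms on $V\cap(\C^\times)^n$ are exactly the forms $\trop^*\omega$ with $\omega\in A(U\cap\R^n)\otimes_\R\C$, and $F$ conjugates the coefficients of $\omega$. By \eqref{eq:trop}, the coefficients of $\trop^*\omega$ are non-zero constant multiples of
\[
\omega_{IJ}(-\log|z_1|,\dots,-\log|z_n|)\big/(z_I\bar z_J),\qquad z_I\coloneqq\prod\nolimits_{j\in I}z_j.
\]
So the condition in Definition \ref{def:lagerberg} holds if and only if $\trop^*\omega$ extends to a tame form on $V$. Compact supports correspond because $\trop$ is proper. If the $W_j$ and a compact set containing the support are fixed, then one $\delta$ works in \eqref{eq:delta} for all $\omega$. In the derivatives of the above coefficients, negative powers of $z_j$ and $\bar z_j$ then occur only in terms that vanish for $|z_j|<\delta$. This gives continuity and proves \ref{dict1}.

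In \ref{dict2}, the claim about closedness is clear. Let $a,b\in A_c^{q,q}(U)$ and let $M$ be the matrix of $a+ib$. The matrix of $\alpha\coloneqq\trop^*(a+ib)$ is $(4\pi)^{-q}DMD^*$, where $D$ is diagonal with entries $1/z_I$. Thus $\alpha$ is real (resp.~positive) if and only if $M$ is Hermitian (resp.~positive semidefinite).

Suppose that $T$ and $\alpha$ are positive. Then $a$ is positive and $b^t=-b$, so $\widetilde T(\alpha)=T(a)\ge0$. Conversely, suppose that $\widetilde T$ is positive. Then $T$ is non-negative on positive forms. If $b^t=-b$, then $\trop^*(ib)$ is real, so $iT(b)\in\R$ by Lemma \ref{lem:domination}. Hence $T(b)=0$, which shows that $T$ is symmetric.
\end{proof}

\section{Two estimates near the boundary}\label{sec:estimates}

\subsection{A Chern--Levine--Nirenberg inequality}

We first show that closed positive functionals on tame forms have order zero as well.

\begin{prop}\label{prop:CLN}
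Let $T$ be a closed positive linear functional on $\tame_c^{q,q}(V)$ and let $K\subset V$ be compact. Then there is a constant $C_K$ such that
\[
|T(\alpha)|\le C_K\|\alpha\|\qquad\text{for all }\alpha\in\tame_c(V)\text{ with }\supp(\alpha)\subset K.
\]
\end{prop}

\begin{proof}
We use induction on $q$. Let $\chi$ be a cut-off function for $K$. We may assume that $\alpha$ is real of type $(q,q)$. By \eqref{eq:domination}, it is enough to bound $T(\chi\,\theta_k^q)$ independently of $k$. This is trivial for $q=0$, so let $q\ge1$.

The formula for the Laplacian in polar coordinates gives $\theta_k=i\partial\bar\partial\rho_k$ for the tame function
\[
\rho_k(z)\coloneqq\sum_{j=1}^n\int_0^{|z_j|}\frac4r\int_0^r s\,\lambda_k(s)\,ds\,dr,
\qquad 0\le\rho_k(z)\le|z|^2.
\]
The form $\chi\,\theta_k^q-\rho_k\,i\partial\bar\partial\chi\wedge\theta_k^{q-1}$ is the $(q,q)$-component of the differential of the tame test form $i(\chi\,\bar\partial\rho_k+\rho_k\,\partial\chi)\wedge\theta_k^{q-1}$. Hence it is killed by $T$. By Lemma \ref{lem:domination} in bidegree $(1,1)$, we have $i\partial\bar\partial\chi\le c\,\chi'\theta_m$ for some $c\ge0$, some $m$ and some cut-off function $\chi'$, all independent of $k$. Therefore
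\[
T(\chi\,\theta_k^q)=T(\rho_k\,i\partial\bar\partial\chi\wedge\theta_k^{q-1})
\le c\,T(\theta_m\wedge\chi'\rho_k\,\theta_k^{q-1}).
\]
The functional $T(\theta_m\wedge\,\cdot\,)$ on $\tame_c^{q-1,q-1}(V)$ is closed and positive. The forms $\chi'\rho_k\,\theta_k^{q-1}$ are uniformly bounded and supported in $\supp(\chi')$. By the induction hypothesis, the right-hand side is bounded in $k$.
\end{proof}

\subsection{Collapsing a neighborhood of the boundary}

The maps $\Phi_k\colon\C^n\to\C^n$ from \eqref{eq:Phi} are smooth and $\SS$-equivariant. They satisfy $|\Phi_k(z)-z|\le\sqrt n\,e^{-k}$ and
\begin{equation}\label{eq:almosthol}
\Phi_k^*dz_j=\lambda_k(z_j)\,dz_j+z_j\,d\lambda_k(z_j),\qquad
\|z_j\,d\lambda_k(z_j)\|\le\frac{\sup|\lambda'|}{k}.
\end{equation}
Dropping the small terms $z_j\,d\lambda_k(z_j)$ and their conjugates from $\Phi_k^*\alpha$ leaves
\begin{equation}\label{eq:P}
P_k\alpha\coloneqq\sum_{I,J}\lambda_{k,I}\,\lambda_{k,J}\,(\alpha_{IJ}\circ\Phi_k)\,dz_I\wedge d\bar z_J.
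\end{equation}

\begin{lem}\label{lem:collapse}
There is a constant $C$, depending only on $n$ and $\lambda$, such that the following holds for every invariant test form $\alpha$ on $\C^n$.
\begin{enumerate}
\item\label{col1} The forms $\Phi_k^*\alpha$ and $P_k\alpha$ are tame. If $\alpha$ is tame, then $\Phi_k^*\alpha=\alpha$ for all large $k$.
\item\label{col2} The operator $P_k$ preserves bidegrees and positivity and commutes with $F$. Moreover,
\[
\|P_k\alpha\|\le\|\alpha\|,\qquad\|\Phi_k^*\alpha-P_k\alpha\|\le C\|\alpha\|/k.
\]
\item\label{col3} There are invariant test forms $\beta_k$ and $\gamma_k$ with
\[
\alpha=\Phi_k^*\alpha+d\beta_k+\gamma_k,\qquad\|\gamma_k\|\le Ce^{-k}\|d\alpha\|.
\]
\end{enumerate}
The supports of $\Phi_k^*\alpha$, $P_k\alpha$, $\beta_k$ and $\gamma_k$ lie within distance $\sqrt n\,e^{-k}$ of $\supp(\alpha)$.
\end{lem}

\begin{proof}
Both forms in \ref{col1} are invariant because $\Phi_k$ is equivariant and $\lambda_k$ is radial. They are tame because, on $\{|z_j|<e^{-2k}\}$, we have $\lambda_k(z_j)=0$ and $\Phi_k$ does not depend on $z_j$. Now let $\alpha$ be tame and $e^{-k}<\delta$, with $\delta$ as in \eqref{eq:delta}. The map $\Phi_k$ is a composition of $n$ maps, the $j$-th of which moves only $z_j$, and only inside the disc $\{|z_j|\le e^{-k}\}$. By \eqref{eq:delta}, each of them fixes $\alpha$.

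For \ref{col2}, note that the matrix of $P_k\alpha$ at $z$ is obtained from that of $\alpha$ at $\Phi_k(z)$ by multiplying on both sides with the real diagonal matrix $(\lambda_{k,I}(z))$. This preserves positivity. The compatibility with $F$ follows from \eqref{eq:F}, since $\Phi_k(\bar z)=\overline{\Phi_k(z)}$. The two estimates follow from $0\le\lambda_k\le1$ and \eqref{eq:almosthol}.

For \ref{col3}, consider the equivariant homotopy $H(t,z)\coloneqq(1-t)\Phi_k(z)+tz$. Its homotopy operator $h\eta\coloneqq\int_0^1\iota_{\partial/\partial t}H^*\eta\,dt$ preserves invariance, and the usual homotopy formula reads
\[
\alpha-\Phi_k^*\alpha=d(h\alpha)+h(d\alpha).
\]
We put $\beta_k\coloneqq h\alpha$ and $\gamma_k\coloneqq h(d\alpha)$. We have $|\partial H/\partial t|\le\sqrt n\,e^{-k}$, and by \eqref{eq:almosthol} the first derivatives of $H$ in $z$ and $\bar z$ are bounded independently of $k$. This gives the bound for $\gamma_k$.

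The claim about supports follows from $|H(t,z)-z|\le\sqrt n\,e^{-k}$.
\end{proof}

\section{The correspondence theorem}\label{sec:correspondence}

\subsection{Extension of closed positive functionals}

The following result contains Theorem \ref{thm:B}.

\begin{thm}\label{thm:extension}
Let $T$ be a closed positive linear functional on $\tame_c^{q,q}(V)$. Then there is a unique invariant closed positive current $S\in D^{p,p}(V)$ which agrees with $T$ on tame test forms. For every invariant test form $\alpha$ on $V$, we have
\begin{equation}\label{eq:formula}
S(\alpha)=\lim_{k\to\infty}T(\Phi_k^*\alpha)=\lim_{k\to\infty}T(P_k\alpha).
\end{equation}
If $T(F\alpha)=\overline{T(\alpha)}$ for all tame test forms $\alpha$, then $S$ is $F$-invariant.
\end{thm}

\begin{proof}
Let $\alpha$ be an invariant test form on $V$, of any bidegree, and let $K\subset V$ be a compact neighborhood of its support. We take $k$ and $l$ so large that all forms below are supported in $K$. Write $\alpha=\Phi_k^*\alpha+d\beta_k+\gamma_k$ as in Lemma \ref{lem:collapse}.

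We first prove uniqueness. If $S$ is a current as in the statement, then $S(\alpha)=T(\Phi_k^*\alpha)+S(\gamma_k)$, and $S(\gamma_k)\to0$ by Remark \ref{rem:orderzero}. So $T$ determines $S$ on invariant forms, and hence on all test forms.

Next we show that the limits in \eqref{eq:formula} exist. Fix $k$ and apply $\Phi_l^*$ to the decomposition of $\alpha$. As $\Phi_k^*\alpha$ is tame, Lemma \ref{lem:collapse}\ref{col1} gives
\[
\Phi_l^*\alpha=\Phi_k^*\alpha+d(\Phi_l^*\beta_k)+\Phi_l^*\gamma_k
\]
for all large $l$, and $\Phi_l^*\beta_k$ and $\Phi_l^*\gamma_k$ are tame. Using that $T$ is closed, Proposition \ref{prop:CLN} and Lemma \ref{lem:collapse}\ref{col2}, we get
\[
|T(\Phi_l^*\alpha)-T(\Phi_k^*\alpha)|=|T(\Phi_l^*\gamma_k)|\le C_K(1+C)\|\gamma_k\|
\]
for all large $l$. Since $\|\gamma_k\|\to0$, the numbers $T(\Phi_l^*\alpha)$ form a Cauchy sequence. The same two results give $T(\Phi_k^*\alpha-P_k\alpha)\to0$. So both limits exist and they agree.

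We define $S$ on invariant test forms by \eqref{eq:formula}, and put $S(\alpha)\coloneqq S(\alpha^\av)$ in general. The second limit in \eqref{eq:formula} and Lemma \ref{lem:collapse}\ref{col2} show that $S$ vanishes in bidegrees other than $(q,q)$, that it is positive, and that $|S(\alpha)|\le C_K\|\alpha\|$ for $\alpha$ and $K$ as above. Hence $S$ is an invariant positive current in $D^{p,p}(V)$. The first limit shows that $S$ agrees with $T$ on tame test forms. It also shows that $S$ is closed, because
\[
S(d\beta)=\lim_{k\to\infty}T\bigl(d(\Phi_k^*\beta^\av)\bigr)=0
\]
for every test form $\beta$. The last claim follows from $P_kF=FP_k$.
\end{proof}

\begin{rem}
The uniqueness argument applies to all invariant closed currents of order zero, so $\trop_*$ is injective on this larger space. Closedness cannot be dropped: on $V=\C$, the invariant positive current $f\,i\,dz\wedge d\bar z\mapsto f(0)$ vanishes on all tame forms (compare \cite[Example 7.1.4]{BGJK}).
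\end{rem}

\subsection{The case of a smooth toric variety}\label{subsec:global}

We now prove Theorem \ref{thm:A}.

\begin{thm}\label{thm:correspondence}
Let $\Sigma$ be a smooth fan, let $U\subset N_\Sigma$ be open and let $V\coloneqq\trop^{-1}(U)$. Then $\trop_*$ restricts to a bijection
\[
D^{p,p}(V)^{\SS,F}_{\cl,+}\longrightarrow D^{p,p}(U)_{\cl,+}.
\]
\end{thm}

\begin{proof}
Assume first that $U$ lies in an affine toric chart, so that $U\subset\Rsup^n$. Let $S\in D^{p,p}(V)^{\SS,F}_{\cl,+}$ and $T\coloneqq\trop_*S$. By Proposition \ref{prop:dictionary}\ref{dict1} and the $F$-invariance of $S$, the functional $T$ is continuous and real valued. The restriction of $S$ to tame test forms is $\widetilde T$, so $T$ is closed and positive by Proposition \ref{prop:dictionary}\ref{dict2}.

Conversely, let $T\in D^{p,p}(U)_{\cl,+}$. By Proposition \ref{prop:dictionary}, the functional $\widetilde T$ is closed and positive and satisfies $\widetilde T(F\alpha)=\overline{\widetilde T(\alpha)}$. The equation $\trop_*S=T$ says that $S$ extends $\widetilde T$. By Theorem \ref{thm:extension}, it has exactly one solution in $D^{p,p}(V)^{\SS,F}_{\cl,+}$.

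In general, we cover $U$ by its intersections $U_\sigma$, $\sigma\in\Sigma$, with the affine toric charts. By the partitions of unity of Remark \ref{rem:partition}, membership in either cone and the equation $\trop_*S=T$ can be checked over the sets $U_\sigma$. Hence $\trop_*$ maps the first cone injectively into the second. Given $T\in D^{p,p}(U)_{\cl,+}$, the lifts of the currents $T|_{U_\sigma}$ agree over the overlaps $U_\sigma\cap U_\tau$ by uniqueness. They glue to a current $S\in D^{p,p}(V)^{\SS,F}_{\cl,+}$ with $\trop_*S=T$.
\end{proof}

\begin{thebibliography}{BGJK21b}

\bibitem[BDG26]{BDG}
F.~Babaee, T.-C.~Dinh and D.~Green-Tripp,
\emph{B\'ezout inequalities and projection formulas for analytic and tropical currents},
arXiv:2612.20779 (2026).

\bibitem[BGJK21a]{BGJK}
J.~I.~Burgos Gil, W.~Gubler, P.~Jell and K.~K\"unnemann,
\emph{A comparison of positivity in complex and tropical toric geometry},
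Math. Z. \textbf{299} (2021), 1199--1255; arXiv:2003.08644.

\bibitem[BGJK21b]{BGJK2}
J.~I.~Burgos Gil, W.~Gubler, P.~Jell and K.~K\"unnemann,
\emph{Pluripotential theory for tropical toric varieties and non-archimedean Monge--Amp\`ere equations},
arXiv:2102.07392 (2021).

\bibitem[CLN69]{CLN}
S.~S.~Chern, H.~I.~Levine and L.~Nirenberg,
\emph{Intrinsic norms on a complex manifold},
in: Global Analysis (Papers in Honor of K.~Kodaira), Univ. Tokyo Press, 1969, 119--139.

\bibitem[Dem12]{Dem}
J.-P.~Demailly,
\emph{Complex analytic and differential geometry},
online book, 2012.

\bibitem[EZ20]{EZ}
F.~Elkhadhra and K.~Zahmoul,
\emph{$m$-potential theory and $m$-generalized Lelong numbers associated with $m$-positive supercurrents},
arXiv:2011.09668 (2020).

\bibitem[Fed69]{Fed}
H.~Federer,
\emph{Geometric measure theory},
Grundlehren Math. Wiss. \textbf{153}, Springer, 1969.

\bibitem[JSS19]{JSS}
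P.~Jell, K.~Shaw and J.~Smacka,
\emph{Superforms, tropical cohomology, and Poincar\'e duality},
Adv. Geom. \textbf{19} (2019), 101--130.

\bibitem[Lag12]{Lag}
A.~Lagerberg,
\emph{Super currents and tropical geometry},
Math. Z. \textbf{270} (2012), 1011--1050.

\end{thebibliography}

\end{document}
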